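\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title{Matching rules that force non-rectifiable tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\ge2$ we construct a finite set of rational polyhedra that tiles
$\R^d$ by translations, but never in a way that is biLipschitz equivalent to a
lattice. This gives non-rectifiable Delone sets that are forced by finitely
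many local rules. The tilings share a uniform asymptotic density and represent
continuously many biLipschitz classes. For $d\ge3$ they are also repetitive and
locally indistinguishable from one another.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A subset of $\R^d$ is a \emph{Delone set} if the distances between its points
are bounded away from zero and every point of $\R^d$ is within a bounded
distance from it. A map $f$ between subsets of $\R^d$ is
\emph{$L$-biLipschitz} if
\[
L^{-1}\norm{p-q}\le\norm{f(p)-f(q)}\le L\norm{p-q}
\]
for all $p,q$ in its domain. Two Delone sets are \emph{biLipschitz (BL)
equivalent} if, for some $L$, there is an $L$-biLipschitz bijection between
them. A Delone set that is BL-equivalent to $\Z^d$ is called
\emph{rectifiable}.

Let $\PP$ be a finite set of \emph{polyhedra}, by which we mean finite unions
of $d$-simplices. A \emph{$\PP$-tiling} is a covering of $\R^d$ by translates
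of members of $\PP$ with pairwise disjoint interiors. Marking an interior point
in each member of $\PP$ turns every $\PP$-tiling into a Delone set. A bijection
of Delone sets that moves points by a bounded distance is biLipschitz, so the
BL-class of this set does not depend on the marks. We may therefore speak of
rectifiable tilings and of BL-equivalent tilings.

Every Delone set is BL-equivalent to one that comes from a tiling by finitely
many shapes, but those shapes will usually admit rectifiable tilings as well.
We show that the shapes alone can rule this out.

\begin{thm}\label{thm:main}
For every $d\ge2$ there is a finite set $\PP$ of polyhedra in $\R^d$, with
rational vertices and with volumes in $\{1,2\}$, that admits a tiling and has
the following properties.
\begin{enumerate}
\item No $\PP$-tiling is rectifiable.
\item The $\PP$-tilings represent exactly $2^{\aleph_0}$ BL-classes.
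\item There is $\kappa>0$ such that an axis-parallel cube of side $r$ contains
$(\kappa+o(1))r^d$ marked points as $r\to\infty$, uniformly in the cube and in
the $\PP$-tiling.
\item If $d\ge3$, then every finite patch of a $\PP$-tiling appears, up to
translation, in every $\PP$-tiling, and it does so with bounded gaps.
\end{enumerate}
\end{thm}

Neither the dimension nor the number of volumes can be lowered. All Delone sets
in $\R$ are rectifiable. A tiling by bounded tiles of equal volume is a bounded
displacement of a lattice, by Hall's marriage theorem, see
\cite[\S1]{SS26}. In particular, no single tile satisfies (1).

The proof goes as follows. In \S\ref{sec:obstruction} we show that iterating
one simple square array produces patches on which any rectifying map has large
distortion. In \S\ref{sec:subshift} we assemble these patches into a minimal
subshift. The key point is that, although the distortion is unbounded and the
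arrays grow, everything is generated by four fixed substitutions on five
letters, applied in a computable order. This allows us to use theorems of
Aubrun and Sablik \cite{AS14} and of Durand and Romashchenko \cite{DR}, which
replace the subshift by local rules. The rules are converted to shapes in
\S\ref{sec:tiles}, and the theorem is deduced in \S\ref{sec:proof}. These two
theorems are the only substantial results that its proof quotes. They produce
very large tile sets, and we make no attempt to count the tiles.

Non-rectifiable Delone sets were discovered by Burago and Kleiner \cite{BK98}
and by McMullen \cite{Mc}, in answer to questions of Furstenberg and Gromov.
Magazinov \cite{Ma} showed that there are continuously many BL-classes, and
Cortez and Navas \cite{CN} found non-rectifiable sets that are repetitive and
have uniform patch frequencies. Our \S\ref{sec:obstruction} uses the mechanism
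of \cite{BK98}, in which a thin checkered strip forces a map to stretch some
short segment more than a long one. Like \cite{CN}, we work with it directly in
the discrete setting.

These examples are built by infinite procedures. The search for a
non-rectifiable Delone set that is defined by finite data is described in
\cite[\S3]{SS26}. It has centered on the standard constructions of aperiodic
order, and most of the results point in the opposite direction. Primitive
self-similar substitution tilings are rectifiable \cite{So,ACG}, and so are all
linearly repetitive Delone sets \cite{ACG}. Cut-and-project sets are
rectifiable under Diophantine and regularity assumptions \cite{BK02,HKW}.
Haynes recently proved rectifiability for planar cut-and-project sets with
interval windows \cite{Ha2}, and also constructed a cut-and-project set that is
not rectifiable \cite{Ha1}. The third standard construction is by matching
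rules, where the data is a finite list of shapes. Theorem \ref{thm:main}
settles the problem for this construction in all dimensions. We know of no
earlier tile set with property (1).

In the plane we do not obtain property (4). The pattern formed by the volumes
of the tiles is repetitive there too, but the tiles carry additional
information whose recurrence we do not control.

\begin{question}
Is there a finite set of polygons that satisfies both (1) and (4)?
\end{question}

\subsection{Consequences of Theorem \ref{thm:main}}

\subsubsection{Matching rules and substitutions}
Under mild assumptions, substitution tilings can be enforced by matching rules
\cite{Mo,GS}. Combining Theorem \ref{thm:main} with \cite{ACG} shows that the
converse fails even up to BL-equivalence.

\begin{cor}
For every $d\ge2$ there is a finite set of polyhedra that tiles $\R^d$, and
none of whose tilings is BL-equivalent to a linearly repetitive Delone set.
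\end{cor}

\subsubsection{Decidability}
No effective criterion can detect rectifiability from the shapes of the tiles.
The following is proved at the end of \S\ref{sec:proof}.

\begin{cor}\label{cor:undecidable}
Fix $d\ge2$, and take as input a finite set of rational polyhedra that is known
to tile $\R^d$. It is undecidable whether some tiling is rectifiable, and it is
undecidable whether all tilings are rectifiable.
\end{cor}

\section{Patches that force large distortion}\label{sec:obstruction}

\subsection{Notations}
The dimension $d\ge2$ is fixed, $\norm{\cdot}$ is the Euclidean norm, and
$e_1,\dots,e_d$ is the standard basis. To a configuration
$x\in\{0,1\}^{\Z^2}$ we attach the Delone set
\[
\Lambda(x)=\Z^d\cup\{n+\tfrac12e_1 \mid n\in\Z^d,\ x(n_1,n_2)=1\}.
\]
An \emph{array of side $s$} is a function on $\{0,\dots,s-1\}^2$. Its
\emph{bottom row} is the row with second coordinate $0$. Let $P=(P(0),P(1))$ be
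a pair of binary arrays of side $s$. The \emph{gap} of $P$ is the proportion of
ones in $P(1)$ minus the proportion of ones in $P(0)$. For a binary array $u$,
we write $u[P]$ for the array obtained by replacing each entry $c$ of $u$ by
$P(c)$.

Let $N\ge4$ be a power of two. For $c\in\{0,1\}$, let $\tau_N(c)$ be the array
of side $N$ with bottom row $0101\cdots01$ and with all other entries equal to
$c$. We iterate $\tau_N$ as a substitution, so that $\tau_N^j(c)$ has side
$N^j$. If $P$ has gap $\gamma$, then the pair
$(\tau_N^j(0)[P],\tau_N^j(1)[P])$ has gap
\begin{equation}\label{eq:gap}
(1-1/N)^j\gamma,
\end{equation}
because $\tau_N(0)$ and $\tau_N(1)$ have the same bottom row. For $\gamma>0$
and $j\le N$ this is at least $\gamma/4$.

\subsection{A lower bound}
We need the following estimate for maps that are defined only near the patch.

\begin{prop}\label{prop:distortion}
There is $c_0=c_0(d)>0$ with the following property. Let $P$ be a pair of side
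$s$ and gap $\gamma>0$, let $N\ge4$ be a power of two, and put $r=sN^N$.
Suppose that $v\in\Z^d$ and that $x$ agrees with $\tau_N^N(c)[P]$ on
$(v_1,v_2)+[0,r)^2$, for some $c\in\{0,1\}$. Write $\Lambda=\Lambda(x)$ and
$K=v+[0,r]^d$. Let $\Lambda\cap K\subset\Lambda'\subset\Lambda$, and let
$f:\Lambda'\to\Z^d$ be an $L$-biLipschitz map whose image contains every point
of $\Z^d$ within distance $Lr$ of $f(\Lambda\cap K)$. Then
\[
L\ge c_0\left(N\gamma^{2d+2}\right)^{1/(4d+6)}.
\]
\end{prop}

\begin{proof}
We may assume that $v=0$. For $0\le j\le N$ put $\ell_j=sN^j$ and
\[
\lambda_j=\max\left\{\frac{\norm{f(p+\ell_je_1)-f(p)}}{\ell_j}\ \Big|\
p\in\ell_j\Z^d\cap[0,r)^d\right\}.
\]
By the triangle inequality, $L\ge\lambda_0\ge\lambda_1\ge\dots\ge\lambda_N$.
For $1\le j\le N-1$ set
\[
\Delta_j=\lambda_{j-1}^2-\lambda_{j+1}^2+\frac{4\sqrt d\,L^2}{N}.
\]
We claim that
\begin{equation}\label{eq:step}
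\gamma^{2d+2}\le CL^{4d+4}\Delta_j,
\end{equation}
where $C\ge1$ depends only on $d$. Since
$\sum_{j=1}^{N-1}\Delta_j\le(2+4\sqrt d)L^2$, summing \eqref{eq:step} over $j$
proves the proposition.

Fix $j$. As $\gamma\le1$, we may assume that $\Delta_j<1$. Write
$t=\ell_{j-1}$, $h=\ell_j$ and $\eta=\Delta_j^{1/(2d+2)}$. Since
$\Delta_j\ge1/N$, we have $1/N\le\eta<1$.

\smallskip
\emph{Step 1: choosing two adjacent cubes.}
Let $p$ attain the maximum that defines $\lambda_{j+1}$, and put
\[
w=\frac{f(p+Nhe_1)-f(p)}{Nh},\qquad S=p+[0,Nh)\times[0,h)^{d-1}.
\]
The box $S$ is a row of $N$ cubes of side $h$. It lies over the bottom row of a
copy of $\tau_N^{j+1}(c')[P]$ for some $c'$. Hence its cubes lie alternately
over $\tau_N^j(0)[P]$ and $\tau_N^j(1)[P]$.

For $q\in t\Z^d\cap S$ let $D(q)=(f(q+te_1)-f(q))/t$, so that
$\norm{D(q)}\le\lambda_{j-1}$. Consider a line parallel to $e_1$ that meets
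$t\Z^d\cap S$, and let $p'$ be its first point in this set. The mean of $D$
along the line is $(f(p'+Nhe_1)-f(p'))/(Nh)$. Since
$\norm{p'-p}\le\sqrt d\,h$, this mean differs from $w$ by at most
$2\sqrt d\,L/N$. Denoting the mean over $t\Z^d\cap S$ by a bar, we get
\[
\overline{\norm{D-w}^2}
=\overline{\norm{D}^2}-\norm{w}^2-2\langle w,\overline D-w\rangle\le\Delta_j .
\]
Group the $N$ cubes into consecutive pairs. For one of these pairs, say $Q$ and
$Q'=Q+he_1$, the mean of $\norm{D-w}$ over $t\Z^d\cap(Q\cup Q')$ is at most
$\Delta_j^{1/2}=\eta^{d+1}$. By \eqref{eq:gap},
\begin{equation}\label{eq:excess}
\#(\Lambda\cap Q')-\#(\Lambda\cap Q)\ge\gamma h^d/4 .
\end{equation}

\smallskip
\emph{Step 2: the images of the cubes are almost translates.}
The function
\[
\varphi(q)=f(q+he_1)-f(q)-hw,\qquad q\in\Z^d\cap Q,
\]
is $2L$-Lipschitz. For $q\in t\Z^d\cap Q$ we have
$\varphi(q)=t\sum_{i=0}^{N-1}(D(q+ite_1)-w)$. Each point of
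$t\Z^d\cap(Q\cup Q')$ occurs in at most $N$ of these sums, and so
\[
\sum_{q\in t\Z^d\cap Q}\norm{\varphi(q)}\le2hN^d\eta^{d+1}.
\]
Let $\theta$ be the integer power of two with $\eta\le\theta<2\eta$. Then
$1/N\le\theta\le1$, so $Q$ splits into cubes of side $\theta h$, each
containing $(\theta N)^d$ points of $t\Z^d$. Each of these cubes therefore
contains a point at which
$\norm{\varphi}\le2h\eta^{d+1}\theta^{-d}\le2\eta h$. It follows that
\begin{equation}\label{eq:phi}
\norm{\varphi(q)}\le2\eta h+2L\sqrt d\,\theta h\le6\sqrt d\,L\eta h
\qquad\text{for all }q\in\Z^d\cap Q.
\end{equation}

\smallskip
\emph{Step 3: counting points.}
Fix $q_0\in\Z^d\cap Q$ and let $z=f(q_0+he_1)-f(q_0)\in\Z^d$. Since
$\norm{z}\le Lr$, the assumption on the image of $f$ shows that
\[
\psi(a)=f^{-1}(f(a)-z)
\]
is a well-defined injection from $\Lambda\cap Q'$ to $\Lambda$. Every
$a\in\Lambda\cap Q'$ equals $q+he_1$ or $q+he_1+\frac12e_1$ for some
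$q\in\Z^d\cap Q$, and then
\[
f(\psi(a))-f(q)=f(a)-f(q+he_1)+\varphi(q)-\varphi(q_0).
\]
Using \eqref{eq:phi} and $\eta h\ge t\ge1$, we obtain
\[
\norm{\psi(a)-q}\le\rho,\qquad\text{where }\rho=13\sqrt d\,L^2\eta h\ge1 .
\]
Thus $\psi(a)\in Q$ unless $q$ is within distance $\rho$ of the complement of
$Q$. There are at most $4d\rho h^{d-1}$ such points $q$, and each corresponds
to at most two points $a$. Together with \eqref{eq:excess} this gives
$\gamma h^d/4\le8d\rho h^{d-1}$, that is, $\gamma\le416\,d^{3/2}L^2\eta$.
Raising to the power $2d+2$ yields \eqref{eq:step}.
\end{proof}

\subsection{An upper bound}
For periodic sets a crude estimate will suffice.

\begin{lem}\label{lem:periodic}
If $x$ is invariant under translations by $s\Z^2$, then there is a
$10ds^d$-biLipschitz bijection from $\Lambda(x)$ onto $\Z^d$.
\end{lem}

\begin{proof}
All the cubes $sn+[0,s)^d$, $n\in\Z^d$, contain the same number $m\le2s^d$ of
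points of $\Lambda(x)$. Label the points in each cube by $0,\dots,m-1$, and
send the point with label $i$ in the $n$th cube to $(mn_1+i,n_2,\dots,n_d)$.
This is a bijection onto $\Z^d$. Take two distinct points, in the cubes indexed
by $n$ and $n'$, and put $u=\norm{n-n'}_\infty$. Both their distance and the
distance between their images are at least $\max\{1/2,u-1\}\ge(u+1)/5$ and at
most $2\sqrt d\,s^d(u+1)$.
\end{proof}

\section{A subshift generated by four substitutions}\label{sec:subshift}

\subsection{The blocks}
We define pairs $P_k$ of side $s_k$ and gap $\gamma_k>0$ by induction, starting
from $P_1(c)=c$ and $s_1=\gamma_1=1$. Given $P_k$, put $D_k=10ds_k^d$. Let
$N_k=2^{n_k}\ge4$ and $m_k\in\N$ be minimal such that
\begin{equation}\label{eq:parameters}
N_k\gamma_k^{2d+2}\ge(kD_k)^{4d+6}\qquad\text{and}\qquad3^{m_k}\ge kD_k^2 .
\end{equation}
Let $\Theta_k(c)$ be the array of side $3^{m_k}N_k^{N_k}$ that has
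$\tau_{N_k}^{N_k}(c)$ at its center and zeros elsewhere, and set
\[
P_{k+1}(c)=\Theta_k(c)[P_k],\qquad r_k=s_kN_k^{N_k},\qquad s_{k+1}=3^{m_k}r_k.
\]
By \eqref{eq:gap}, $\gamma_{k+1}=9^{-m_k}(1-1/N_k)^{N_k}\gamma_k$. So the gaps
are positive and tend to zero. All the parameters are computable functions of
$k$.

We call $P_k(0)$ and $P_k(1)$ the \emph{$k$-blocks}. The central square of side
$r_k$ in a $(k+1)$-block is its \emph{core}, and the rest is its \emph{margin}.
The margin consists of copies of $P_k(0)$, and its width is at least
$s_{k+1}/3$. Note also that $s_{k+1}\ge400s_k$.

Let $X\subset\{0,1\}^{\Z^2}$ be the set of configurations in which every finite
pattern occurs in some block. Since the blocks are arbitrarily large, $X$ is a
non-empty subshift. We say that $x$ is \emph{tiled by $k$-blocks} if, for some
$v\in\Z^2$, it agrees with a $k$-block on each of the squares
$v+s_kn+[0,s_k)^2$, $n\in\Z^2$.

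\begin{lem}\label{lem:X}
A configuration belongs to $X$ if and only if it is tiled by $k$-blocks for
every $k$. The subshift $X$ is minimal. There is a number $\xi$ such that the
proportion of ones in a square of side $r$ tends to $\xi$ as $r\to\infty$,
uniformly in the square and in $x\in X$.
\end{lem}

\begin{proof}
Let $x\in X$. The restriction of $x$ to a large square occurs in a block of
level at least $k$, and such a block is a concatenation of $k$-blocks. Only
$s_k^2$ alignments are possible, so one of them serves for arbitrarily large
squares centered at the origin. Hence $x$ is tiled by $k$-blocks.

Conversely, suppose that $x$ is tiled by $(k+1)$-blocks, and consider a square
of side $s_k$. If it is not contained in one of these blocks, then it lies in
the union of their margins. In that case its pattern occurs in a $2\times2$
arrangement of copies of $P_k(0)$, and hence in $P_{k+1}(0)$. If this holds for
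all $k$, then $x\in X$.

Each $(k+1)$-block contains both $k$-blocks, so every block occurs with bounded
gaps in every $x\in X$. This proves minimality. Finally, let $I_k$ be the
closed interval between the proportions of ones in the two $k$-blocks. These
intervals are nested, and their lengths $\gamma_k$ tend to zero. Their common
point $\xi$ is as required, because every $x\in X$ is tiled by $k$-blocks for
all $k$.
\end{proof}

\subsection{Local rules}
A subshift is \emph{of finite type} if it can be defined by finitely many
forbidden patterns, and \emph{effective} if it can be defined by a recursively
enumerable set of forbidden patterns. It is \emph{sofic} if it is the image of
a subshift of finite type under a letter-to-letter map. Sofic subshifts are
effective. By a \emph{square substitution} we mean a map that assigns to the
letters of a finite alphabet arrays over that alphabet, all of the same side,
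which is at least $2$.

We use two theorems. The first builds on the work of Mozes \cite{Mo} and on the
simulation theorems of \cite{Ho,AS13,DRS}. We state it for square
substitutions, for which the hypothesis called property A in \cite{AS14} holds
automatically.

\begin{thm}[Aubrun--Sablik \cite{AS14}]\label{thm:AS}
Let $(\sigma_n)_{n\ge0}$ be a computable sequence with values in a finite set
of square substitutions on an alphabet $\mathcal A$. Let
$Y\subset\mathcal A^{\Z^2}$ consist of the configurations in which every finite
pattern occurs in $\sigma_0\sigma_1\cdots\sigma_n(a)$ for some $n\ge0$ and
$a\in\mathcal A$. Then $Y$ is sofic.
\end{thm}

\begin{thm}[Durand--Romashchenko \cite{DR}]\label{thm:DR}
Let $Y$ be a minimal effective $\Z^2$-subshift. There are a minimal
$\Z^3$-subshift of finite type and a letter-to-letter map that sends it onto
the set of configurations $(n_1,n_2,n_3)\mapsto y(n_1,n_2)$, $y\in Y$.
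\end{thm}

\begin{prop}\label{prop:SFT}
There are a $\Z^d$-subshift of finite type $B$ and a letter-to-letter map $\pi$
that sends $B$ onto the set of configurations $n\mapsto x(n_1,n_2)$, $x\in X$.
If $d\ge3$, then $B$ may be taken to be minimal.
\end{prop}

\begin{proof}
We first show that $X$ is sofic. Let $\mathcal A=\{0,1,0^\circ,1^\circ,*\}$.
Write $\langle a\rangle_m$ for the array of side $m$ all of whose entries are
$a$. For $c\in\{0,1\}$ define
\[
\begin{array}{lll}
\alpha(c)=\begin{pmatrix}c^\circ&c^\circ\\c&c\end{pmatrix},\quad&
\alpha(c^\circ)=\langle c^\circ\rangle_2,\quad&
\alpha(*)=\langle *\rangle_2,\\[4mm]
\beta(c)=\begin{pmatrix}c&c\\0&1\end{pmatrix},&
\beta(c^\circ)=\langle c\rangle_2,&
\beta(*)=\langle *\rangle_2,\\[4mm]
\mu(c)=\begin{pmatrix}{*}&{*}&{*}\\{*}&c&{*}\\{*}&{*}&{*}\end{pmatrix},\quad&
\mu(c^\circ)=\langle *\rangle_3,&
\mu(*)=\langle *\rangle_3.
\end{array}
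\]
Let $\beta'$ agree with $\beta$, except that $\beta'(*)=\langle0\rangle_2$.

The array $\alpha^{n-1}(c)$ has $c$ in its bottom row and $c^\circ$ elsewhere.
Therefore
\[
\beta\alpha^{n-1}(c)=\beta'\alpha^{n-1}(c)=\tau_{2^n}(c).
\]
The array $\mu^m(c)$ has $c$ at its center and $*$ elsewhere. Hence the
composition
\[
\Sigma_k=\beta'\alpha^{n_k-1}\left(\beta\alpha^{n_k-1}\right)^{N_k-1}\mu^{m_k}
\]
satisfies $\Sigma_k(c)=\Theta_k(c)$ for $c\in\{0,1\}$, and so
$\Sigma_1\cdots\Sigma_k(c)=P_{k+1}(c)$.

Let $(\sigma_n)$ be the sequence in $\{\alpha,\beta,\beta',\mu\}$ obtained by
writing out the words $\Sigma_1,\Sigma_2,\dots$ one after another. It is
computable. Let $Y$ be the corresponding subshift from Theorem \ref{thm:AS}.
Clearly $X\subset Y$. Conversely, let $y\in Y$ and $k\in\N$. The restriction of
$y$ to any sufficiently large square occurs in $\Sigma_1\cdots\Sigma_k(u)$ for
some array $u$ over $\mathcal A$. The array $\Sigma_k(u)$ is binary, because
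all images under $\beta'$ are binary. Thus $\Sigma_1\cdots\Sigma_k(u)$ is a
concatenation of $k$-blocks. As in the proof of Lemma \ref{lem:X}, it follows
that $y$ is tiled by $k$-blocks, and that lemma gives $y\in X$.

So $X=Y$ is sofic, which is the assertion for $d=2$. In particular $X$ is
effective, and it is minimal by Lemma \ref{lem:X}. Theorem \ref{thm:DR} now
gives the assertion for $d=3$. For $d>3$, extend the configurations of this
$\Z^3$-subshift so that they are constant in the remaining directions. This
preserves both minimality and finite type.
\end{proof}

\section{From local rules to shapes}\label{sec:tiles}

A \emph{Wang cube} is a tuple $w=(w_i^-,w_i^+)_{i=1}^d$ of colors. If $W$ is a
finite set of Wang cubes, a map $y:\Z^d\to W$ is \emph{valid} if
$y(n)_i^+=y(n+e_i)_i^-$ for all $n$ and $i$. Replacing colors by bumps and
dents is a classical device, see \cite{Go}. The precise form that we need is
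proved in Appendix \ref{app}.

\begin{lem}\label{lem:shapes}
From a finite set $W$ of Wang cubes one can compute rational polyhedra $T_w$,
$w\in W$, of volume $1$, no two of which are translates of each other, with the
following property. The tilings of $\R^d$ by translates of the $T_w$ are
exactly the translates of the tilings $\{T_{y(n)}+n\mid n\in\Z^d\}$, where $y$
is valid.
\end{lem}

Let $B$ and $\pi$ be as in Proposition \ref{prop:SFT}. We may assume that the
letters of $B$ are Wang cubes and that $B$ is the set of all valid maps. To see
this, choose $R\ge1$ so that the forbidden patterns fit in $\{0,\dots,R\}^d$.
Take as new letters the allowed patterns on this cube, and as the two colors in
direction $i$ the restrictions to $\{n_i<R\}$ and to $\{n_i>0\}$, identified by
translation.

We now cut each letter $b$ into two Wang cubes $b_{\rm L}$ and $b_{\rm R}$,
using a new color $[b]$. In direction $1$, the colors of $b_{\rm L}$ are
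$(b_1^-,[b])$ and those of $b_{\rm R}$ are $([b],b_1^+)$. In a direction
$i\ge2$, the colors of $b_{\rm L}$ are the pairs $(b_i^\pm,{\rm L})$ and those
of $b_{\rm R}$ are the pairs $(b_i^\pm,{\rm R})$. Let
$E=\operatorname{diag}(2,1,\dots,1)$. Up to a shift, a valid map for the new
cubes is obtained from some $y\in B$ by placing $y(n)_{\rm L}$ at $En$ and
$y(n)_{\rm R}$ at $En+e_1$, for all $n$. Every $y\in B$ gives a valid map in
this way.

Apply Lemma \ref{lem:shapes} to the new cubes, and define
\[
\PP=\{T_{b_{\rm L}},\,T_{b_{\rm R}}\mid\pi(b)=1\}\ \cup\
\{T_{b_{\rm L}}\cup(T_{b_{\rm R}}+e_1)\mid\pi(b)=0\}.
\]
These are rational polyhedra of volume $1$ or $2$. For $y\in B$, let $\TT(y)$
be the $\PP$-tiling that has, at each site $En$, the one or two tiles that
correspond to $y(n)$.

\begin{prop}\label{prop:tilings}
The $\PP$-tilings are exactly the translates of the tilings $\TT(y)$, $y\in B$.
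If $\pi(y)$ is the configuration $n\mapsto x(n_1,n_2)$, then there is a
bijection from the marked points of $\TT(y)$ onto $E\Lambda(x)$ that moves
points by a distance bounded independently of $y$.
\end{prop}

\begin{proof}
Given a $\PP$-tiling, split each tile of volume $2$ into its two parts. By
Lemma \ref{lem:shapes} and the preceding discussion, the result comes from some
$y\in B$, up to translation. A tile $T_{b_{\rm L}}$ with $\pi(b)=0$ can only
have come from a tile of volume $2$, together with its neighbor
$T_{b_{\rm R}}+e_1$. So the original tiling is a translate of $\TT(y)$.

The site $En$ carries $1+x(n_1,n_2)$ tiles, and this is also the number of
points of $E\Lambda(x)$ in $E(n+[0,1)^d)$. Matching them site by site gives the
required bijection.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition \ref{prop:tilings}, the BL-classes of $\PP$-tilings are exactly
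those of the sets $\Lambda(x)$, $x\in X$. We study these sets in the next two
lemmas.

\begin{lem}\label{lem:nonrect}
For every $x\in X$ the set $\Lambda(x)$ is not rectifiable.
\end{lem}

\begin{proof}
Suppose that $f:\Lambda(x)\to\Z^d$ is an $L$-biLipschitz bijection. For every
$k$, the configuration $x$ contains the core of a $(k+1)$-block. Proposition
\ref{prop:distortion}, applied with $\Lambda'=\Lambda(x)$, and
\eqref{eq:parameters} give $L\ge c_0kD_k$. This is false for large $k$.
\end{proof}

To obtain many classes we make a binary choice at each level of the hierarchy.
This scheme of nested patches was used by Smilansky and Solomon \cite{SS22} for
bounded displacement classes, see also \cite{Ma} for BL-classes.

For each $k$ we single out two copies of $P_k(0)$ inside $P_{k+1}(0)$. Copy $1$
is any copy in the core. Copy $0$ is the one that contains the center of the
lower left square of side $s_{k+1}/3$, a square that lies in the margin. Given
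$\omega\in\{0,1\}^\N$, place $P_1(0)$ at the origin, and for each $k$ extend
the block $P_k(0)$ already placed to a block $P_{k+1}(0)$ in which it is copy
$\omega_k$. For both choices, the new block covers the square
$[-s_{k+1}/12,s_{k+1}/12]^2$. The blocks therefore exhaust $\Z^2$ and define a
configuration $x^\omega\in X$. It has the following properties.
\begin{enumerate}
\item[(a)] If $\omega_k=1$, then the origin lies in the core of a
$(k+1)$-block of $x^\omega$.
\item[(b)] If $\omega_k=0$, then on $[-s_{k+1}/12,s_{k+1}/12]^2$ the
configuration $x^\omega$ agrees with an $s_k\Z^2$-periodic configuration.
\end{enumerate}

\begin{lem}\label{lem:many}
If $\omega_k\ne\omega'_k$ for infinitely many $k$, then $\Lambda(x^\omega)$ and
$\Lambda(x^{\omega'})$ are not BL-equivalent.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda(x^\omega)$ and $\Gamma=\Lambda(x^{\omega'})$, and
suppose that $F:\Lambda\to\Gamma$ is an $L$-biLipschitz bijection. By symmetry
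we may assume that $\omega_k=1$ and $\omega'_k=0$ for infinitely many $k$. Fix
a large such $k$.

By (a), there is a cube $K$ of side $r_k$ that contains the origin and lies
over a core, as in Proposition \ref{prop:distortion}. Let $U$ be the open ball
of radius $s_{k+1}/20$ about the origin. By (b) and Lemma \ref{lem:periodic},
there are a set $\Pi$ with $\Pi\cap U=\Gamma\cap U$ and a $D_k$-biLipschitz
bijection $G:\Pi\to\Z^d$. Put
\[
\Lambda'=F^{-1}(\Gamma\cap U),\qquad f=G\circ F:\Lambda'\to\Z^d .
\]
The map $f$ is $LD_k$-biLipschitz.

We check the remaining assumptions of Proposition \ref{prop:distortion}. For
$k$ large, \eqref{eq:parameters} gives
\begin{equation}\label{eq:room}
\norm{F(0)}+L\sqrt d\,r_k+LD_k^2r_k\le3LD_k^2r_k<s_{k+1}/20 .
\end{equation}
Every $p\in\Lambda\cap K$ satisfies
$\norm{F(p)}\le\norm{F(0)}+L\sqrt d\,r_k$, and so
$\Lambda\cap K\subset\Lambda'$. If $z\in\Z^d$ is within distance $LD_kr_k$ of
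$f(p)$ for such a point $p$, then $G^{-1}(z)$ is within distance $LD_k^2r_k$ of
$F(p)$. By \eqref{eq:room} it belongs to $\Pi\cap U=\Gamma\cap U$, and hence
$z\in f(\Lambda')$.

Proposition \ref{prop:distortion} and \eqref{eq:parameters} now give
$LD_k\ge c_0kD_k$. Thus $L\ge c_0k$ for arbitrarily large $k$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\PP$ be the set defined in \S\ref{sec:tiles}. It admits a tiling because
$X$, and hence $B$, is non-empty. Property (1) is Lemma \ref{lem:nonrect}.

Only countably many sequences differ from a given $\omega$ in finitely many
places. So Lemma \ref{lem:many} yields $2^{\aleph_0}$ distinct BL-classes.
There are no more, since $|X|\le2^{\aleph_0}$, and (2) follows.

Property (3) holds with $\kappa=(1+\xi)/2$, by Lemma \ref{lem:X} and
Proposition \ref{prop:tilings}. Finally, if $d\ge3$ then $B$ is minimal, so
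every finite pattern of an element of $B$ occurs with bounded gaps in every
element of $B$. By Proposition \ref{prop:tilings} this gives (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undecidable}]
By Berger's theorem \cite{Be}, it is undecidable whether a finite set $V$ of
planar Wang tiles admits a valid map. We regard $V$ as a set of Wang cubes by
using a single color in the remaining directions.

For the first problem, add $V$ to the cubes $b_{\rm L},b_{\rm R}$ of
\S\ref{sec:tiles}, with disjoint sets of colors. Apply Lemma \ref{lem:shapes}
and merge pairs of tiles as before. A valid map uses only one of the two
families. The first family gives tilings, and all of them are non-rectifiable.
Any tiling by the second family is rectifiable, since its tiles sit on a
translate of $\Z^d$. So a rectifiable tiling exists if and only if $V$ admits a
valid map.

For the second problem, replace the letters $b$ by the pairs $(b,w)$ with
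$w\in V$, using pairs of colors and setting $\pi(b,w)=\pi(b)$. Carry out the
construction of \S\ref{sec:tiles}, adding one more cube with a new color on all
of its faces. This cube gives a rectifiable tiling. Other tilings exist if and
only if $V$ admits a valid map, and they are non-rectifiable.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:shapes}}\label{app}

Number the colors by $1,\dots,M$, and let $o_i$ be the center of the face
$\{x_i=0\}$ of $[0,1]^d$. For a color $k$, let $A_{i,k}$ be the pyramid with
apex $o_i+e_i/10$ and base
\[
o_i+\left\{u\ \Big|\ u_i=0,\ \ -\frac{k}{100M}\le u_j\le\frac{M+1-k}{100M}
\text{ for }j\ne i\right\}.
\]
All these pyramids have the same volume. Let $C_{i,k}$ be the tangent cone of
$A_{i,k}$ at its apex. It lies in $\{x\mid |x_j|\le-x_i/10\text{ for }j\ne i\}$,
so it contains neither a line nor an orthant. None of these cones contains
another, since for fixed $i$ the bases are distinct translates of each other.
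Define
\[
T_w=\overline{[0,1]^d\smallsetminus\bigcup_iA_{i,w_i^-}}\ \cup\
\bigcup_i\left(A_{i,w_i^+}+e_i\right).
\]
We call the removed pyramids \emph{dents} and the added ones \emph{bumps}. The
$T_w$ are rational polyhedra of volume $1$, and the shape of $T_w$ determines
$w$. Every valid map clearly gives a tiling. Note that
\begin{equation}\label{eq:sandwich}
[0.1,0.9]^d\subset T_w\subset[0,1.1]^d .
\end{equation}

We claim that at any point of $T_w$ other than the apex of a bump, the tangent
cone of $T_w$ contains a line or an orthant. At a point of a bump strictly
between its base and its apex, the cone contains the line through the apex. At
a point of the unit cube that does not lie on a dent, it contains an orthant.
Any remaining point lies on a lateral facet of a dent in some direction $i$.
The outer normal of that facet is a positive combination of $e_i$ and one of
the vectors $\pm e_j$, $j\ne i$. The tangent cone then contains every orthant
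with these two signs. This proves the claim.

Now consider a tiling. It is locally finite by \eqref{eq:sandwich}. Let $T_w+u$
be one of its tiles, and let $p$ be the apex of its dent in direction $i$. Some
other tile contains $p$, and its tangent cone at $p$ is contained in
$C_{i,w_i^-}$. By the claim, $p$ is the apex of a bump of that tile. Since the
cones are not nested, this bump has direction $i$ and color $w_i^-$. The other
tile is therefore $T_{w'}+u-e_i$, where $(w')_i^+=w_i^-$.

It follows that if $u$ is the position of a tile, then so is $u-n$ for every
$n\in\Z^d$ with non-negative coordinates. Suppose that two positions were not
congruent modulo $\Z^d$. There would then be two distinct positions at distance
at most $1/2$ in the supremum norm, and by \eqref{eq:sandwich} the
corresponding tiles would overlap. So all positions lie in one coset $u+\Z^d$.
By \eqref{eq:sandwich} again, the center of the unit cube at a site of this
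coset can only be covered by a tile at that site, and no site carries two
tiles. Hence every site carries exactly one tile, and we have seen that
neighboring colors match. \qed

\end{document}
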